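\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimP}{\dim_{\mathrm P}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{The Hausdorff dimension of an arbitrary Gaussian random particle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The surface of a Gaussian particle is the graph of a Gaussian random field on a sphere. Its Hausdorff dimension is known when the field is isotropic and has a fractal index. We remove both assumptions. For every centred Gaussian field with continuous paths, and for vectors of independent copies of it, we determine the almost sure Hausdorff dimension of the graph and of the range over any Borel set. The answer is a Frostman exponent built from the Gaussian width. For isotropic fields the Hausdorff dimension of the surface equals its lower box dimension and is read off from an explicit integral of the correlation function. It can be maximal even when the usual variogram exponent predicts the minimal value. In contrast, gamma particles in $\R^3$ have surfaces of dimension $2$ under all the standard kernels.
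\end{abstract}

\section{Introduction}\label{sec:intro}

Dust grains, tumours and planets are often modelled as star-shaped random sets, and the roughness of such a body is commonly summarised by the Hausdorff dimension of its surface. \citet{HTOGR} proposed a tractable class of models. Let $\Sph^d$ be the unit sphere in $\R^{d+1}$, with surface measure $\lambda$ and great circle distance $\vartheta$, and put
\begin{equation}\label{eq:model}
X(u)=\int_{\Sph^d}K(v,u)\,L(\mathrm{d}v),\qquad u\in\Sph^d,
\end{equation}
where $K$ is a kernel and $L$ is a Gaussian white noise plus a constant multiple of $\lambda$. For $c>0$, the associated Gaussian particle has radial function $X_c=\max(c,X)$. If $X$ is continuous, the boundary of the particle is a bi-Lipschitz image of the surface
\[
Z_c=\{(u,X_c(u)):u\in\Sph^d\}.
\]
The main theorem of \citet{HTOGR} treats $d=2$ and isotropic fields whose correlation function $C$ has a fractal index $\alpha$, meaning that $(1-C(\theta))/\theta^\alpha$ has a finite positive limit at zero. It states that $\dimH Z_c=3-\alpha/2$ almost surely on the event $\{\max X>c\}$. These authors suggested non-isotropic kernels as an extension, and they expected similar results when $L$ is a gamma measure.

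The corresponding Euclidean question has a long history. \citet{Adler} treated fields whose variogram has a single exponent at the origin, and \citet{Hawkes} treated processes with stationary increments and positive lower index. Anisotropic power laws are covered by \citet{XueXiao}, and ranges of approximately self-similar fields by \citet{ShiehXiao}. For non-stationary fields, \citet{HAB} gave upper and lower bounds, which agree when two local exponents coincide. On the sphere, \citet{LMX} and \citet{Lan} obtained fine results for spectra of power type. The closest earlier work that we know of is that of \citet{HV}, on processes on $[0,1]$ whose variogram is comparable to an increasing function of the lag. Under a mild integral condition on this function, they express the dimensions of graph and range through the Hausdorff dimension in the canonical metric. Without the condition they show that the dimensions are almost surely constant, but their bounds need not match.

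In this paper we find the dimensions of graph and range with no condition on the covariance other than continuity of the paths (Theorem~\ref{thm:main}). The relevant measure of the size of a set $A$ is its Gaussian width $\EE\sup_AX$, and not its diameter in the canonical metric. For every non-constant continuous isotropic field on $\Sph^d$, $d\ge2$, the result takes the form
\begin{equation}\label{eq:intro}
\dimH Z_c=d+1-\limsup_{r\downarrow0}\frac{\log I(r)}{\log r},
\qquad
I(r)=\int_0^r\frac{\sqrt{1-C(\theta)}}{\theta\sqrt{\log(1/\theta)}}\dd\theta,
\end{equation}
almost surely on $\{\max X>c\}$. Similar formulae hold on the circle and for fields with stationary increments on $\R^d$. In general $I(r)$ cannot be replaced by $\sqrt{1-C(r)}$.

The classical lower bound lifts a deterministic measure to the graph. We show by example that this can miss the dimension by a full unit, because the dimension may be carried by points where the field is exceptionally large. We sample such points by maximising a noisy copy of the field, and we randomise the amount of noise. Two of the ingredients come from the theory of Gaussian suprema. Optimal couplings of a Gaussian process with a random index of prescribed law go back to Fernique; see \citet{vanHandel} for their history and their recent use by J.~Liu. Hypercontractivity was applied to the location of the maximum by \citet{Chatterjee}, and \citet{CDD} used a related interpolation to find many high points.

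Section~\ref{sec:prelim} collects notation and tools. Section~\ref{sec:dim} contains the general formula, and Section~\ref{sec:iso} evaluates it for isotropic fields. Section~\ref{sec:examples} gives the example just mentioned and shows that the Gaussian formulae fail for gamma particles. Section~\ref{sec:discussion} is a discussion. The main estimate is proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

Let $T$ be a compact metric space, and let $X$ be a centred real Gaussian field on $T$ with continuous paths. Its canonical metric and the Gaussian width of a nonempty set $A\subset T$ are
\[
\sigma(u,v)=\bigl(\EE(X(u)-X(v))^2\bigr)^{1/2},\qquad w(A)=\EE\sup_{u\in A}X(u).
\]
The function $\sigma$ is continuous, and $0\le w(A)=w(\bar A)\le w(T)<\infty$. With $\osc_AX=\sup_AX-\inf_AX$, we have
\begin{equation}\label{eq:basic}
\EE\osc_AX=2w(A),\qquad \sup_{u,v\in A}\sigma(u,v)\le\sqrt{2\pi}\,w(A).
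\end{equation}
We write $a\lesssim b$ if $a$ is at most a constant multiple of $b$, and $a\asymp b$ if also $b\lesssim a$. The constants may depend on the model, but not on scales or on variable sets.

We use the following known results. For (F1), (F3) and (F4), see \citet{LT} and \citet{Ledoux}.

\begin{itemize}
\item[(F1)] \emph{Concentration.} Let $\sigma(\cdot,z)\le s$ on $A$, and let $g:A\to[-\infty,\infty)$ be bounded above and not identically $-\infty$. Then $\Phi=\sup_A(X-X(z)+g)$ satisfies $\PP(|\Phi-\EE\Phi|>y)\le2\exp(-y^2/(2s^2))$ for $y>0$.

\item[(F2)] \emph{Hypercontractivity} \citep{Nelson}. Call $(W_1,W_2)$ a $\kappa$-correlated pair, $0\le\kappa<1$, if $W_1=\kappa W_2+\sqrt{1-\kappa^2}\,W'$ for independent copies $W_2,W'$ of $X$. Then, for nonnegative Borel functions $F_1,F_2$ on $C(T)$,
\[
\EE[F_1(W_1)F_2(W_2)]\le\|F_1(X)\|_{1+\kappa}\,\|F_2(X)\|_{1+\kappa}.
\]

\item[(F3)] \emph{Entropy and majorising measures.} Let $A$ be compact, and let $N(A,y)$ be its covering number by $\sigma$-balls of radius $y$. Dudley's theorem gives $w(A)\lesssim\int_0^\infty\sqrt{\log N(A,y)}\dd y$, and finiteness of this integral implies the existence of a continuous version. By the theorem of \citet{Talagrand}, there is a probability measure $\xi$ on $A$ with
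\[
\sup_{u\in A}\int_0^\infty\sqrt{\log\bigl(1/\xi\{v:\sigma(u,v)\le y\}\bigr)}\dd y\lesssim w(A).
\]

\item[(F4)] \emph{Comparison.} If two fields satisfy $\sigma\le b\sigma'$, then $w\le bw'$ (Sudakov--Fernique). If $A$ contains $N$ points at mutual $\sigma$-distance at least $y$, then $w(A)\gtrsim y\sqrt{\log N}$ (Sudakov). The constants here and in (F3) are universal.

\item[(F5)] \emph{Frostman's theory} \citep{Mattila,Howroyd}. If an analytic set in Euclidean space has Hausdorff dimension greater than $\gamma$, it carries a probability measure $\mu$ with $\mu(B(z,r))\lesssim r^\gamma$ for all balls. If it carries a probability measure with $\iint|z-z'|^{-\gamma}\mu(\mathrm{d}z)\mu(\mathrm{d}z')<\infty$, its dimension is at least $\gamma$.
\end{itemize}

\section{Hausdorff dimension}\label{sec:dim}

Let $\bX=(X_1,\dots,X_m)$ consist of independent copies of $X$, and let $f:T\to\R^n$ be continuous. For $E\subset T$ put
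\[
\Gamma(E)=\{(f(u),\bX(u)):u\in E\}\subset\R^{n+m}.
\]
This is the graph of $\bX$ over $E$ if $T\subset\R^n$ and $f$ is the inclusion. It is a copy of the range $\bX(E)$ if $f=0$.

If $\diam f(A)\le r$, then on average $\Gamma(A)$ is covered by at most a constant times $(1+w(A)/r)^m$ balls of radius $r$. For a Borel probability measure $\nu$ on $T$ we therefore define
\[
\Psi_\nu(r)=\sup\left\{\frac{\nu(A)}{(1+w(A)/r)^m}:\ A\neq\emptyset\text{ Borel},\ \diam f(A)\le r\right\}.
\]
For a nonempty Borel set $E$ we put
\begin{equation}\label{eq:D}
D(E)=\sup_{\nu(E)=1}\ \liminf_{r\downarrow0}\frac{\log\Psi_\nu(r)}{\log r}.
\end{equation}
The set $f(T)$ is covered by $O(r^{-n})$ cubes of diameter $r$, and $w$ is bounded. Hence
\begin{equation}\label{eq:trivial}
r^{n+m}\lesssim\Psi_\nu(r)\le1,\qquad 0<r\le1.
\end{equation}

\begin{theorem}\label{thm:main}
Let $X$ be any centred Gaussian field with continuous paths on a compact metric space $T$, and let $E\subset T$ be a nonempty Borel set. Then $\dimH\Gamma(E)=D(E)$ almost surely.
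\end{theorem}

The lower bound rests on the following estimate, which is proved in the Appendix.

\begin{proposition}\label{prop:key}
Let $\nu(E)=1$ and $\epsilon>0$. There is a random probability measure $\mu$, almost surely carried by $\Gamma(E)$, such that
\[
\EE\,(\mu\otimes\mu)\{(z,z'):|z-z'|\le r\}\lesssim r^{-\epsilon}\,\Psi_\nu(r),\qquad 0<r\le1.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0<\gamma<\gamma'<D(E)$, and choose $\nu$ with $\nu(E)=1$ and $\Psi_\nu(r)\lesssim r^{\gamma'}$. Apply Proposition~\ref{prop:key} with $\epsilon<\gamma'-\gamma$ and sum over dyadic $r$. This shows that the $\gamma$-energy of $\mu$ has finite expectation. By (F5), $\dimH\Gamma(E)\ge\gamma$ almost surely.

For the upper bound, fix $\gamma>D(E)$. For an integer $N$, consider the pairs $(x,\nu)$, where $x\in C(T,\R^m)$ and $\nu$ is a probability measure on $T$, such that $\nu(E)=1$ and
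\[
\nu\{u:(f(u),x(u))\in B\}\le Nr^\gamma\quad\text{for all $r>0$ and all open balls $B$ of radius $r$}.
\]
The displayed condition is closed under uniform convergence of $x$ and weak convergence of $\nu$, so these pairs form a Borel set. Let $F_N$ be its projection to the first coordinate. By the Jankov--von Neumann theorem \citep[Theorem 18.1]{Kechris}, there is a universally measurable choice $x\mapsto\nu_x$ on the analytic set $F_N$. The same theorem lifts every probability measure on $\Gamma(E)$ to one on $E$. So, by (F5), $\dimH\Gamma(E)>\gamma$ implies that $\bX\in F_N$ for some $N$.

Suppose that $\PP(\bX\in F_N)>0$, and put $\nu=\EE[\nu_{\bX}\mid\bX\in F_N]$. If $\diam f(A)\le r$, then $\Gamma(A)$ is covered by $O(\prod_j(1+\osc_AX_j/r))$ balls of radius $r$. By independence and \eqref{eq:basic},
\[
\nu(A)\lesssim r^\gamma\,\EE\prod_{j=1}^m\bigl(1+\osc_AX_j/r\bigr)=r^\gamma\bigl(1+2w(A)/r\bigr)^m.
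\]
Thus $\Psi_\nu(r)\lesssim r^\gamma$ and $\nu(E)=1$, which contradicts $\gamma>D(E)$. Hence $\dimH\Gamma(E)\le\gamma$ almost surely.
\end{proof}

\begin{corollary}\label{cor:range}
\begin{itemize}
\item[(a)] If $X$ and $X'$ are as in Theorem~\ref{thm:main} and $\sigma\lesssim\sigma'$, then $\dimH\Gamma(E)\le\dimH\Gamma'(E)$ almost surely. In particular, comparable variograms give equal dimensions.
\item[(b)] Let $\dim_wE$ be the supremum of the $\gamma\ge0$ for which some probability measure $\nu$ on $E$ satisfies $\nu(A)\lesssim w(A)^\gamma$ for all nonempty Borel sets $A$, where $0^0=1$. Then almost surely
\[
\dimH\bX(E)=\min\{m,\dim_wE\}.
\]
\end{itemize}
\end{corollary}

\begin{proof}
Part (a) follows from (F4). For (b), take $f=0$. If $\gamma\le m$ and $\nu(A)\lesssim w(A)^\gamma$, then $\Psi_\nu(r)\lesssim r^\gamma$, since $y^\gamma(1+y/r)^{-m}\le r^\gamma$ for $y\ge0$. Conversely, let $\Psi_\nu(r)\lesssim r^\gamma$. Taking $A=T$ gives $\gamma\le m$, and letting $r\downarrow w(A)$ gives $\nu(A)\lesssim w(A)^\gamma$.
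\end{proof}

We now return to particles. The kernel is arbitrary, subject only to continuity of the paths.

\begin{corollary}\label{cor:particle}
Let $X$ be a Gaussian field on $\Sph^d$, $d\ge1$, with continuous paths, which is of the form \eqref{eq:model} or has a Lipschitz mean. Define $D$ from the centred field, with $m=1$ and $f$ the inclusion in $\R^{d+1}$. Then almost surely
\[
\dimH Z_c=\max\Bigl\{d,\ \sup_BD(B)\Bigr\},
\]
where $B$ ranges over the closed caps contained in $\{u:X(u)>c\}$, and $\sup\emptyset=0$.
\end{corollary}

\begin{proof}
A Lipschitz mean changes the graph by a bi-Lipschitz map. In \eqref{eq:model} the drift of $L$ has a square integrable density, so by the Cameron--Martin theorem the law of $X$ is equivalent to that of the centred field. In both cases, almost surely, the graph of $X$ over $B$ has dimension $D(B)$ for all $B$ in a countable dense family of caps. The open set $\{X>c\}$ is a union of such caps, and each closed cap in it lies in one of them. The rest of $Z_c$ lies in $\Sph^d\times\{c\}$, and $Z_c$ projects onto $\Sph^d$. The claim follows from the countable stability of $\dimH$.
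\end{proof}

\section{Isotropic fields}\label{sec:iso}

Under a symmetry assumption the supremum in \eqref{eq:D} can be evaluated. Let $M$ be $\Sph^d$ or $\R^d$, $d\ge1$, with geodesic distance $\vartheta$, closed balls $B(u,r)$, volume $\lambda$ and a base point $o$. A \emph{motion} is a rotation of $\Sph^d$ or a translation of $\R^d$. In this section $X$ is a centred Gaussian field on $M$ with continuous paths, and $\sigma$ is invariant under motions and not identically zero. This covers all non-constant continuous isotropic fields on spheres, and their analogues with stationary increments on $\R^d$, isotropic or not.

\subsection{Expected oscillation}

Put
\[
s(r)=\max_{v\in B(o,r)}\sigma(o,v),\qquad\omega(r)=w(B(o,r)),
\]
and
\begin{equation}\label{eq:H}
\overline H=\limsup_{r\downarrow0}\frac{\log\omega(r)}{\log r},\qquad
\underline H=\liminf_{r\downarrow0}\frac{\log\omega(r)}{\log r}.
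\end{equation}
The function $s$ is subadditive and not identically zero. Together with \eqref{eq:basic} this gives
\begin{equation}\label{eq:order}
r\lesssim s(r)\lesssim\omega(r)\lesssim1,\qquad0<r\le1,
\end{equation}
so that $0\le\underline H\le\overline H\le1$. We also need the entropy integral
\[
J(r)=\int_0^{s(r)}\sqrt{1+\log(1/V(y))}\dd y,\qquad
V(y)=\frac{\lambda\{v\in B(o,1):\sigma(o,v)\le y\}}{\lambda(B(o,1))}.
\]

\begin{theorem}\label{thm:iso}
Almost surely, for every ball $B\subset M$ of positive radius, the graph $G$ of $X$ over $B$ has Hausdorff, packing and box dimensions
\[
\dimH G=\underline{\dim}_{\mathrm B}\,G=d+1-\overline H,\qquad
\dimP G=\overline{\dim}_{\mathrm B}\,G=d+1-\underline H.
\]
The limits \eqref{eq:H} are unchanged if $\omega$ is replaced by $J$.
\end{theorem}

\begin{lemma}\label{lem:width}
Let $0<r\le1/2$. Then
\begin{equation}\label{eq:wJ}
\omega(r)\lesssim J(r)\lesssim\omega(r)\sqrt{\log(1/r)}.
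\end{equation}
Moreover, every compact set $A$ of $\vartheta$-diameter at most $r$ with $\lambda(A)\ge r^{d+1}$ satisfies
\begin{equation}\label{eq:vol}
\lambda(A)\,J(r)\lesssim r^d\sqrt{\log(1/r)}\;w(A).
\end{equation}
\end{lemma}

\begin{proof}
If points $u_i\in B(o,r)$ have mutual $\sigma$-distances greater than $2y$, then the sets $\{v\in B(u_i,1):\sigma(u_i,v)\le y\}$ are disjoint subsets of $B(o,2)$. Hence $N(B(o,r),2y)\lesssim1/V(y)$. As $N(B(o,r),y)=1$ for $y\ge s(r)$, Dudley's bound gives $\omega(r)\lesssim J(r)$.

Next let $A$ be compact, with $\vartheta$-diameter at most $1$ and $\lambda(A)\gtrsim r^{d+1}$, and let $\xi$ be as in (F3). By Fubini's theorem and invariance,
\[
\int_A\xi\{v:\sigma(u,v)\le y\}\,\lambda(\mathrm{d}u)\le\lambda(B(o,1))\,V(y).
\]
Put $b=2\lambda(B(o,1))/\lambda(A)$. For each $y$, the integrand is at most $bV(y)$ on at least half of $A$. Averaging the bound in (F3) over $u\in A$ therefore gives $\int_0^\infty\sqrt{\log^+(1/(bV(y)))}\dd y\lesssim w(A)$. Since $1+\log b\lesssim\log(1/r)$, it follows that
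\begin{equation}\label{eq:Jw}
J(r)\lesssim w(A)+s(r)\sqrt{\log(1/r)}.
\end{equation}
The choice $A=B(o,r)$ and \eqref{eq:order} complete the proof of \eqref{eq:wJ}.

Finally, let $A$ have $\vartheta$-diameter at most $r$. Fix $u\in A$ and $y>\sqrt{2\pi}\,w(A)$. For each integer $0\le i\le s(r)/(3y)$, the intermediate value theorem provides $v_i\in B(u,r)$ with $\sigma(u,v_i)=3iy$. Move $A$ by a motion that takes $u$ to $v_i$. The image lies in $B(u,2r)$, and on it $|\sigma(u,\cdot)-3iy|\le y$ by \eqref{eq:basic}. These images are thus disjoint, and there are at least $s(r)/(3y)$ of them. Hence $\lambda(A)s(r)\lesssim r^dw(A)$. Multiplying \eqref{eq:Jw} by $\lambda(A)\lesssim r^d$ now gives \eqref{eq:vol}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
The last claim follows from \eqref{eq:wJ}. For the others it suffices, by monotonicity, to treat one ball $B$ at a time.

Let $N_r$ be the least number of balls of radius $r$ that cover $G$. Covering $B$ by $O(r^{-d})$ balls of radius $r$ and using \eqref{eq:basic} and \eqref{eq:order}, we get $\EE N_r\lesssim r^{-d-1}\omega(r)$. For any deterministic sequence $r_j\le2^{-j}$, the Borel--Cantelli lemma gives $N_{r_j}\le j^2r_j^{-d-1}\omega(r_j)$ for all large $j$, almost surely. A sequence that realises $\overline H$ yields $\underline{\dim}_{\mathrm B}\,G\le d+1-\overline H$. The sequence $2^{-j}$ yields $\overline{\dim}_{\mathrm B}\,G\le d+1-\underline H$.

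For the lower bounds take $T=B$, $m=1$, $f$ the inclusion, and $\nu$ the normalised volume on $B$. A set of Euclidean diameter at most $r\le1/4$ has $\vartheta$-diameter at most $2r$. If its volume is at least $(2r)^{d+1}$, we apply \eqref{eq:vol} at scale $2r$ to its closure and use $J(2r)\gtrsim\omega(r)$. Otherwise we use $\omega(r)\lesssim1$. This gives
\[
\Psi_\nu(r)\lesssim r^{d+1}\sqrt{\log(1/r)}\,/\,\omega(r).
\]
By Theorem~\ref{thm:main}, $\dimH G\ge d+1-\overline H$.

Now let $0<\gamma<d+1-\underline H$, and choose $r_j\le2^{-j}$ realising $\underline H$. For small $\epsilon$, the measure in Proposition~\ref{prop:key} satisfies
\[
\EE\int\sum_jr_j^{-\gamma}\mu(B(z,r_j))\,\mu(\mathrm{d}z)<\infty.
\]
So, almost surely, the upper local dimension of $\mu$ is at least $\gamma$ at $\mu$-almost every point. This implies $\dimP G\ge\gamma$ \citep[Proposition 2.3]{Falconer}. The inequalities $\dimH\le\underline{\dim}_{\mathrm B}$ and $\dimP\le\overline{\dim}_{\mathrm B}$ finish the proof.
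\end{proof}

\subsection{Formulae in terms of the correlation function}

\begin{theorem}\label{thm:explicit}
\begin{itemize}
\item[(a)] Let $X$ be isotropic on $\Sph^d$ with correlation function $C$. If $d\ge2$, or if $C$ is nonincreasing on $[0,1]$, then $\omega$ may be replaced in \eqref{eq:H} by the integral $I$ in \eqref{eq:intro}.
\item[(b)] If $s(r)=O(|\log r|^{-p})$ for every $p>0$, then $\omega$ may be replaced in \eqref{eq:H} by $s$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $r\le1/2$ and $R(y)=\max\{\theta\in[0,1]:s(\theta)\le y\}$. For $\theta\le1$ we have $R(y)<\theta$ exactly when $y<s(\theta)$. Hence Fubini's theorem gives
\[
J^*(r):=\int_0^{s(r)}\sqrt{\log(1/R(y))}\dd y
=s(r)\sqrt{\log(1/r)}+\frac12\int_0^r\frac{s(\theta)}{\theta\sqrt{\log(1/\theta)}}\dd\theta.
\]
Since $V(y)\gtrsim R(y)^d$, we always have $s\le J\lesssim J^*$.

For (b), fix $\epsilon>0$ and split the last integral at $\exp(-r^{-\epsilon})$. For small $r$ this gives $J^*(r)\lesssim s(r)r^{-\epsilon/2}+r^{\epsilon(p-1/2)}$. If $p$ is large, the second term is $O(r)$, and hence $O(s(r))$. As $\epsilon$ is arbitrary, (b) follows.

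For (a), write $\sigma(\theta)$ for the value of $\sigma$ at distance $\theta$. It is a constant multiple of $\sqrt{1-C(\theta)}$. We claim that $s(\theta)\le2\sigma(\theta)$ for $\theta\le1$. This is clear if $C$ is nonincreasing. If $d\ge2$, then any two points at distance at most $\theta$ are both at distance exactly $\theta$ from some third point, and the triangle inequality applies. The claim gives $V(y)\lesssim R(2y)^d$, so that $J\asymp J^*$. Also, $s(r)\le2s(r/2)$ shows that the integral over $[r/2,r]$ is at least a constant times $s(r)/\sqrt{\log(1/r)}$. Thus $I(r)\lesssim J(r)\lesssim I(r)\log(1/r)$.
\end{proof}

Part (a), Theorem~\ref{thm:iso} and Corollary~\ref{cor:particle} prove \eqref{eq:intro}. Part (b) is in the spirit of the results of \citet{Hawkes} and \citet{HV}. If there is a fractal index $\alpha$, then $s(r)\asymp r^{\alpha/2}$ and (b) gives the value $d+1-\alpha/2$. For $d=2$ this is Theorem~1 of \citet{HTOGR}.

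\section{Examples}\label{sec:examples}

\subsection{A surface of full dimension}\label{sec:lacunary}

Let $\ell_1=2$, $\ell_{j+1}=\exp(\ell_j^{2j})$ and $a_j=2^{-j}(\log\ell_j)^{-1/2}$. Consider the centred Gaussian field on $\Sph^d$, $d\ge1$, whose covariance at distance $\theta$ is
\[
\sum_{j\ge1}a_j^2\exp\bigl(-\ell_j^2(1-\cos\theta)\bigr).
\]
The terms have the form of von Mises--Fisher densities. Each is the restriction to the sphere of a Gaussian covariance function on $\R^{d+1}$, so the sum is positive definite. It is decreasing in $\theta$, and
\[
\sigma(\theta)^2\asymp\sum_ja_j^2\min(1,\ell_j\theta)^2,\qquad0\le\theta\le1.
\]

\begin{proposition}\label{prop:example}
This field has a continuous version, and $\limsup_{r\downarrow0}\log\sigma(r)/\log r=1$. Almost surely the following statements hold.
\begin{itemize}
\item[(a)] The graph over every cap has Hausdorff dimension $d+1$.
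\item[(b)] The graph over some set of full surface measure has Hausdorff dimension $d$.
\item[(c)] For every $m$ we have $\dimH\bX(\Sph^d)=m$, although $\Sph^d$ has Hausdorff dimension at most $d$ in the metric $\sigma$.
\end{itemize}
\end{proposition}

\begin{proof}
We have $I(1/2)\lesssim\sum_ja_j\sqrt{\log\ell_j}<\infty$. The covering bound in Lemma~\ref{lem:width} and the estimate $J\lesssim J^*$ use only the continuity of $\sigma$, so (F3) provides a continuous version. Put $r_j=\ell_j^{-j}$. Then $\sum_{i>j}a_i\le r_j$, and so
\begin{equation}\label{eq:rj}
\sigma(r_j)\lesssim\ell_jr_j=r_j^{1-1/j}.
\end{equation}
With \eqref{eq:order}, this gives the stated upper limit.

(a) For small $r$, let $j$ be the least index with $\ell_j\ge r^{-4}$. Then $j=o(\log(1/r))$, and
\[
I(r)\gtrsim a_j\int_{1/\ell_j}^r\frac{\mathrm{d}\theta}{\theta\sqrt{\log(1/\theta)}}\ge a_j\sqrt{\log\ell_j}=2^{-j}=r^{o(1)}.
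\]
Hence $\overline H=0$, and Theorem~\ref{thm:iso} applies.

(b) Partition the sphere into $O(r_j^{-d})$ cells of diameter at most $r_j$. Mark one point in each cell, and let $p_j(u)$ be the marked point in the cell of $u$. By \eqref{eq:rj}, the inequality $|X(u)-X(p_j(u))|\le\ell_j^2r_j$ fails with probability $O(1/\ell_j)$. So, almost surely, it holds for $\lambda$-almost every $u$ and all large $j$. Over the set where it holds for all $j\ge j_0$, the graph is covered by $O(r_j^{-d-2/j})$ balls of radius $r_j$ for each such $j$, and hence has dimension at most $d$. Take the union over $j_0$. The reverse inequality follows by projection.

(c) The cells in (b) and \eqref{eq:rj} give the bound on the dimension in the metric $\sigma$. Let $\lambda(A)=x>0$ be small, and let $j$ be the least index with $\ell_j\ge x^{-2}$. Then $A$ contains at least a constant times $x\ell_j^d\ge\ell_j^{1/2}$ points at mutual distance at least $1/\ell_j$. By (F4), $w(A)\gtrsim a_j\sqrt{\log\ell_j}=2^{-j}=x^{o(1)}$. Thus $\dim_w\Sph^d=\infty$, and Corollary~\ref{cor:range} applies.
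\end{proof}

For $d=2$, the variogram exponent predicts dimension $2$ and the true value is $3$. In particular, the hypothesis in Theorem~\ref{thm:explicit}(b) cannot be dropped. By part (b) of the proposition, a measure on the graph with absolutely continuous projection cannot detect the true value. By part (c), the formula for the range in terms of the dimension in the canonical metric does not extend to all continuous fields.

\subsection{Gamma particles}

Now let $L$ in \eqref{eq:model} be a gamma measure, and let $K(v,u)=k(\vartheta(v,u))$ with $k:[0,\pi]\to[0,\infty]$. Assume that $k$ is continuously differentiable outside a finite nonempty set $S\subset[0,\pi]$, and that for some $p\ge0$,
\begin{equation}\label{eq:kernel}
|k(\theta)|+|k'(\theta)|\lesssim\dist(\theta,S)^{-p},\qquad\theta\notin S.
\end{equation}
This includes the von Mises--Fisher, uniform and power kernels of \citet{HTOGR}. For the last two, Gaussian particles in $\R^3$ have surfaces of dimension $5/2$ and $2+q$, where $q\in(0,1)$ is the power parameter. Under a power kernel the gamma field is infinite at the atoms of $L$, so we take $Z_c$ over the set where $X$ is finite.

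\begin{proposition}\label{prop:gamma}
Under \eqref{eq:kernel}, the surface of the gamma particle satisfies $\dimH Z_c=d$ almost surely.
\end{proposition}

\begin{proof}
Write $L=\sum_ix_i\delta_{v_i}$, where the pairs $(x_i,v_i)$ form a Poisson process with intensity $ax^{-1}e^{-bx}\dd x\,\lambda(\mathrm{d}v)$ for some $a,b>0$. Taking expectations shows that, almost surely, $\sum_ix_i^\epsilon<\infty$ for every $\epsilon>0$. Fix such a realisation, and put
\[
r_i=x_i^{1/(2p+2)},\qquad h_i(u)=\dist(\vartheta(u,v_i),S),\qquad U_i=\{h_i<r_i\}.
\]
For large $i$, the set $U_i$ is covered by $O(r_i^{1-d})$ balls of radius $r_i$. Hence $E_0=\limsup_iU_i\cup\bigcup_i\{h_i=0\}$ has dimension at most $d-1$, and $E_0\times\R$ has dimension at most $d$.

By \eqref{eq:kernel}, $k$ has Lipschitz constant $O(r^{-p-1})$ on $\{\dist(\cdot,S)\ge r\}$. Indeed, for points less than $r$ apart we use the bound on $k'$, and for the others the bound on $k$. Now $\sum_ix_ir_i^{-p-1}=\sum_ix_i^{1/2}<\infty$. So $X=\sum_ix_ik(\vartheta(\cdot,v_i))$ is finite and Lipschitz on each of the sets
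\[
E_N=\{u:h_i(u)\ge1/N\text{ for }i\le N,\ h_i(u)\ge r_i\text{ for }i>N\},\qquad N\ge1.
\]
These sets cover the complement of $E_0$, whence $\dimH Z_c\le d$. The reverse inequality follows by projection.
\end{proof}

\section{Discussion}\label{sec:discussion}

Theorem~\ref{thm:main} determines the Hausdorff dimension of the surface of every Gaussian particle with a continuous radial function. Neither isotropy nor a fractal index is needed. The formula is variational in general. It is explicit under invariance and, by Corollary~\ref{cor:range}(a), whenever the variogram is comparable to an invariant one. Proposition~\ref{prop:gamma} shows that the Gaussian values do not carry over to gamma particles, however similar the two may look at finite resolution.

Several questions are not addressed here. Proposition~\ref{prop:key} loses a factor $r^{-\epsilon}$, so it gives no information on exact Hausdorff measure. We have found the packing dimension only for real-valued invariant fields. We have not treated vector fields with dependent components, or means that are neither Lipschitz nor in the Cameron--Martin space. It would also be of interest to find the dimension for L\'evy bases between the gamma and the Gaussian cases.

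\appendix

\section{Proof of Proposition~\ref{prop:key}}

We first construct $\mu$ and reduce the estimate to a statement about two correlated maximisers. We then prove that statement by dividing $T$ into thin and thick points.

Fix $\nu$ and $\epsilon\in(0,1)$. It suffices to prove the bound with $r^{-(2m+2)\epsilon}$ in place of $r^{-\epsilon}$, and by \eqref{eq:trivial} only small $r$ matter. Constants may depend on $\epsilon$, but not on the parameters $r$, $\eta$ and $\kappa$ below.

\subsection{Construction of the measure}

\begin{lemma}\label{lem:OT}
There are an upper semicontinuous function $g:T\to[-\infty,\infty)$ and a probability kernel $x\mapsto\pi_x$ from $C(T)$ to $T$ with the following property. If $\tau$ has conditional law $\pi_X$ given $X$, then $\tau$ has law $\nu$, and almost surely $g(\tau)$ is finite and $\tau$ maximises $X+g$ over $T$.
\end{lemma}

\begin{proof}
Consider the transport problem from the law of $X$ to $\nu$ with cost $-x(u)$. The spaces $C(T)$ and $T$ are Polish, the cost is continuous, and its modulus is at most the integrable function $\|x\|_\infty$. By Kantorovich duality \citep[Theorems 4.1 and 5.10(ii)]{Villani}, there are an optimal coupling and a function $\psi:C(T)\to(-\infty,\infty]$ with the following property. Putting $g(u)=\inf_x\{\psi(x)-x(u)\}$, the equality $x(u)+g(u)=\psi(x)$ holds almost surely under the coupling, with all terms finite. By definition, $g$ is upper semicontinuous and $x+g\le\psi(x)$ on $T$. Disintegrating the coupling gives $\pi_x$.
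\end{proof}

Put
\[
\kappa_0=\min\Bigl\{\frac15,\ \frac{\epsilon}{2(n+m)}\Bigr\},\qquad\delta=\sqrt{\frac{\kappa_0}{4m}},\qquad Q=[\delta,2\delta]^m.
\]
Let $\rho$ be uniform on $Q$ and let $X'$ be a copy of $X$, with $\bX$, $\rho$ and $X'$ independent. Set
\[
W=\rho\cdot\bX+\sqrt{1-|\rho|^2}\,X',
\]
and, given all these variables, draw $\tau$ from $\pi_W$. Given $\rho$, the field $W$ is a copy of $X$, so $\tau$ has law $\nu$. We define $\mu$ as the conditional law of $(f(\tau),\bX(\tau))$ given $\bX$. Since $\tau\in E$ almost surely, $\mu$ is almost surely carried by $\Gamma(E)$.

Let $(\rho_i,W_i,\tau_i)$, $i=1,2$, be two versions of $(\rho,W,\tau)$ that are conditionally independent given $\bX$. The expectation in Proposition~\ref{prop:key} is at most
\[
P(r)=\PP\bigl(|f(\tau_1)-f(\tau_2)|\le r,\ |\bX(\tau_1)-\bX(\tau_2)|\le r\bigr).
\]
Given $(\rho_1,\rho_2)$, the pair $(W_1,W_2)$ is $\kappa$-correlated, where $\kappa=\rho_1\cdot\rho_2\in[\kappa_0/4,\kappa_0]$. The conditional law of $(W_1,W_2,\tau_1,\tau_2)$ thus depends on $\kappa$ alone, and we denote it by $\PP_\kappa$. Put
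\[
\Delta_1=W_1(\tau_1)-W_1(\tau_2),\qquad\Delta_2=W_2(\tau_2)-W_2(\tau_1),\qquad\Delta=\Delta_1+\Delta_2.
\]
Replacing each $W_i$ by $W_i+g$ leaves $\Delta$ unchanged and makes both summands nonnegative. Hence
\begin{equation}\label{eq:regret}
\Delta\ge\max_T(W_1+g)-(W_1+g)(\tau_2)\ge0,
\end{equation}
and the same holds with the indices exchanged.

The next lemma exploits the freedom that is left in $(\rho_1,\rho_2)$ once $\kappa$ is fixed.

\begin{lemma}\label{lem:twopoint}
We have
\[
P(r)\lesssim\sup_{\kappa_0/4\le\kappa\le\kappa_0}\EE_\kappa\left[\one\{|f(\tau_1)-f(\tau_2)|\le r\}\left(\frac{r}{r+\sigma(\tau_1,\tau_2)+\Delta}\right)^{m}\right].
\]
\end{lemma}

\begin{proof}
Condition on $(\rho_1,\rho_2)$. Gaussian regression gives $\bX=b_1W_1+b_2W_2+\Sigma^{1/2}\mathbf R$, where
\[
b_1=\frac{\rho_1-\kappa\rho_2}{1-\kappa^2},\qquad b_2=\frac{\rho_2-\kappa\rho_1}{1-\kappa^2},\qquad\Sigma=\mathrm{Id}-b_1\rho_1^\top-b_2\rho_2^\top,
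\]
and $\mathbf R$ is a copy of $\bX$ independent of $(W_1,W_2,\tau_1,\tau_2)$. The eigenvalues of $\mathrm{Id}-\Sigma$ lie between $0$ and $(|\rho_1|^2+|\rho_2|^2)/(1-\kappa)\le1/2$. Now condition also on $(W_1,W_2,\tau_1,\tau_2)$. Then $\bX(\tau_1)-\bX(\tau_2)$ is Gaussian with covariance $\sigma(\tau_1,\tau_2)^2\Sigma$ and mean
\[
b_1\Delta_1-b_2\Delta_2=\alpha_1\rho_1-\alpha_2\rho_2,\qquad
\alpha_1=\frac{\Delta_1+\kappa\Delta_2}{1-\kappa^2},\quad\alpha_2=\frac{\Delta_2+\kappa\Delta_1}{1-\kappa^2}.
\]
As $\alpha_1+\alpha_2=\Delta/(1-\kappa)$, we have $\max_i|\alpha_i|\ge\Delta/2$.

Put $s_0=r+\sigma(\tau_1,\tau_2)$ and $h(y)=s_0^{-m}\exp(-|y|^2/(2s_0^2))$ for $y\in\R^m$. We use the bound $\one\{|x|\le r\}\le2\exp(-|x|^2/(2r^2))$. The expectation of the right-hand side is a constant multiple of $r^m$ times a Gaussian density with covariance $r^2\mathrm{Id}+\sigma(\tau_1,\tau_2)^2\Sigma$, whose eigenvalues lie in $[s_0^2/4,s_0^2]$. Hence the conditional probability that $|\bX(\tau_1)-\bX(\tau_2)|\le r$ is at most a constant times $r^mh(\alpha_1\rho_1-\alpha_2\rho_2)$.

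It remains to integrate over $(\rho_1,\rho_2)$. Write $(\rho_1,\rho_2)=\sqrt\kappa\,\zeta$, where $\zeta=(\zeta_1,\zeta_2)$ and $\zeta_1\cdot\zeta_2=1$. By homogeneity, Lebesgue measure on the cone $\{\rho_1\cdot\rho_2>0\}$ has the form $\kappa^{m-1}\dd\kappa\,\varsigma(\mathrm{d}\zeta)$ for some measure $\varsigma$. Since $\PP_\kappa$ does not depend on $\zeta$, we may integrate over $\zeta$ first, with $\kappa$, $s_0$, $\alpha_1$ and $\alpha_2$ held fixed. So it suffices to show that
\begin{equation}\label{eq:polar}
\int_{\{\sqrt\kappa\zeta\in Q\times Q\}}h\bigl(\sqrt\kappa(\alpha_1\zeta_1-\alpha_2\zeta_2)\bigr)\,\varsigma(\mathrm{d}\zeta)\lesssim(s_0+\Delta)^{-m}.
\end{equation}
The function $h$ is radially decreasing. The integrand can therefore only increase if $\kappa$ is replaced in it by $\kappa'\in[\kappa/2,\kappa]$. Average over $\kappa'$ and return to Cartesian coordinates. This bounds the left-hand side of \eqref{eq:polar} by a constant times
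\[
\int_{[0,2\delta]^{2m}}h(\alpha_1x_1-\alpha_2x_2)\dd x_1\dd x_2\lesssim\min\bigl\{s_0^{-m},|\alpha_1|^{-m},|\alpha_2|^{-m}\bigr\},
\]
where we have used $h\le s_0^{-m}$ and $\int h=(2\pi)^{m/2}$. This proves \eqref{eq:polar}.
\end{proof}

\subsection{Thin and thick points}

Fix $\kappa\in[\kappa_0/4,\kappa_0]$ and $\eta\ge r$. Put $t=r^{-\epsilon}$, and assume that $t\ge2$. We shall bound the probability of the event
\[
\mathcal E(\eta)=\{|f(\tau_1)-f(\tau_2)|\le r,\ \sigma(\tau_1,\tau_2)\le\eta,\ \Delta\le\eta\}.
\]
For $u\in T$ define the compact set
\[
A(u)=\{v\in T:|f(v)-f(u)|\le r,\ \sigma(u,v)\le t\eta,\ g(v)\ge g(u)\},
\]
which contains $u$. It splits into at most $N_0=N_0(n)$ pieces whose images under $f$ have diameter at most $r$. Therefore
\begin{equation}\label{eq:Au}
\nu(A(u))\le N_0\Psi_\nu(r)\bigl(1+w(A(u))/r\bigr)^m.
\end{equation}
Put
\[
q=N_0\Psi_\nu(r)\,(2t^2\eta/r)^m,
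\]
so that $q\gtrsim r^{n+m}$ by \eqref{eq:trivial}. Call $u$ \emph{thin} if $\nu(A(u))\le q$, and \emph{thick} otherwise. The set $T_0$ of thin points is Borel, by Fubini's theorem. By \eqref{eq:Au},
\begin{equation}\label{eq:thick}
w(A(u))>2t^2\eta-r\ge t^2\eta\qquad\text{if $u$ is thick.}
\end{equation}

\begin{lemma}\label{lem:hyper}
Let $F:T\to\R^N$ be a Borel map, and put $\beta=(1-\kappa)/(1+\kappa)$. Then, with a constant that depends only on $N$,
\[
\PP_\kappa\bigl(\tau_1,\tau_2\in T_0,\ |F(\tau_1)-F(\tau_2)|\le2\bigr)\lesssim\bigl((\nu\otimes\nu)\{(u,v)\in T_0^2:|F(u)-F(v)|\le1\}\bigr)^\beta.
\]
\end{lemma}

\begin{proof}
For a Borel set $A$ we have $0\le\pi_X(A)\le1$ and $\EE\pi_X(A)=\nu(A)$. So (F2) gives
\[
\PP_\kappa(\tau_1\in A,\ \tau_2\in A')=\EE_\kappa[\pi_{W_1}(A)\pi_{W_2}(A')]\le\bigl(\nu(A)\nu(A')\bigr)^{(1+\beta)/2}.
\]
Partition $\R^N$ into congruent cubes $S_i$ of diameter $1$, and put $p_i=\nu(T_0\cap F^{-1}(S_i))$. Each cube is within distance $2$ of a bounded number of others, and $(p_ip_j)^{(1+\beta)/2}\le p_i^{1+\beta}+p_j^{1+\beta}$. The probability in question is thus at most a constant times $\sum_ip_i^{1+\beta}$. As $\sum_ip_i\le1$, H\"older's inequality bounds this sum by $(\sum_ip_i^2)^\beta$. Finally, $\sum_ip_i^2$ is at most the product measure in the statement.
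\end{proof}

\begin{lemma}\label{lem:thin}
We have $\PP_\kappa(\mathcal E(\eta),\ \tau_1,\tau_2\in T_0)\lesssim r^{-\epsilon}q$.
\end{lemma}

\begin{proof}
Fix an integer $N\ge(n+m)/\epsilon$. Let $\mathbf U$ consist of $N$ further copies of $X$, independent of each other and of all variables introduced so far. Put $F=(f/r,\mathbf U/\eta)$. If $|f(u)-f(v)|\le r$ and $\sigma(u,v)\le\eta$, then $|F(u)-F(v)|\le2$ with a probability that is bounded below in terms of $N$. Apply Lemma~\ref{lem:hyper} conditionally on $\mathbf U$, and then Jensen's inequality. The probability in question is then at most a constant times $\Theta^\beta$, where
\[
\Theta=\iint_{T_0^2}\PP(|F(u)-F(v)|\le1)\,\nu(\mathrm{d}u)\,\nu(\mathrm{d}v).
\]
Only pairs with $|f(u)-f(v)|\le r$ contribute. If $\sigma(u,v)>t\eta$, the integrand is at most $t^{-N}\le r^{n+m}$. If $\sigma(u,v)\le t\eta$, then $v\in A(u)$ or $u\in A(v)$, according to which of $g(u)$ and $g(v)$ is larger. Both points are thin, so these pairs have total measure at most $2q$. Hence $\Theta\lesssim q$. Since $q\gtrsim r^{n+m}$ and $1-\beta\le2\kappa_0\le\epsilon/(n+m)$, we have $q^\beta\lesssim r^{-\epsilon}q$.
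\end{proof}

\begin{lemma}\label{lem:thickpts}
For $i=1,2$ we have $\PP_\kappa(\tau_i\notin T_0,\ \Delta\le\eta)\lesssim r^{n+m}$.
\end{lemma}

\begin{proof}
By symmetry we may take $i=2$. Choose a maximal family of thick points $z_j$ for which the sets $A(z_j)$ are disjoint. It has at most $1/q$ members. If $u$ is thick, then $A(u)$ meets some $A(z_j)$, so that $\sigma(u,z_j)\le2t\eta$. Let $j(u)$ be the least index for which this inequality holds. Define
\[
S_j=\{v:\sigma(v,z_j)\le3t\eta\},\qquad\Phi_j(x)=\sup_{v\in S_j}\{x(v)-x(z_j)+g(v)\},\qquad\bar\Phi_j=\EE\Phi_j(X).
\]
These quantities are finite, because $g$ is bounded above and finite $\nu$-almost everywhere, and $\nu(S_j)>0$. For thick $u$ we have $A(u)\subset S_{j(u)}$, and $g\ge g(u)$ on $A(u)$. By \eqref{eq:thick},
\begin{equation}\label{eq:gap}
\bar\Phi_{j(u)}\ge g(u)+w(A(u))\ge g(u)+t^2\eta.
\end{equation}

Write $W_1=\kappa W_2+\sqrt{1-\kappa^2}\,W'$, where $W'$ is a copy of $X$ independent of $(W_2,\tau_2)$. Put $y=t^2\eta/10$, and discard the following events:
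\begin{itemize}
\item[(i)] $|\Phi_j(W_l)-\bar\Phi_j|>y$ for some $j$ and some $l\in\{1,2\}$;
\item[(ii)] $\tau_2$ is thick and $W'(\tau_2)-W'(z_{j(\tau_2)})>y$.
\end{itemize}
By (F1), the first has probability at most $4q^{-1}\exp(-t^2/1800)$. Conditioning on $\tau_2$ shows that the second has probability at most $\exp(-t^2/800)$. As $t=r^{-\epsilon}$ and $q\gtrsim r^{n+m}$, both bounds are $O(r^{n+m})$.

Suppose that neither event occurs and that $\tau_2$ is thick. Put $j=j(\tau_2)$ and $\Lambda=\bar\Phi_j-g(\tau_2)$, so that $\Lambda\ge t^2\eta$ by \eqref{eq:gap}. Since $\tau_2\in S_j$,
\[
W_2(\tau_2)-W_2(z_j)\le\Phi_j(W_2)-g(\tau_2)\le\Lambda+y.
\]
Hence $W_1(\tau_2)-W_1(z_j)\le\kappa(\Lambda+y)+y$. By \eqref{eq:regret} and $\kappa\le1/5$,
\[
\Delta\ge\Phi_j(W_1)-g(\tau_2)-\bigl(W_1(\tau_2)-W_1(z_j)\bigr)\ge(1-\kappa)\Lambda-3y\ge\tfrac12t^2\eta>\eta.
\]
So the event in the lemma is contained in the union of (i) and (ii), up to a null set.
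\end{proof}

\subsection{Completion of the proof}

Lemmas~\ref{lem:thin} and~\ref{lem:thickpts} give, uniformly in $\kappa$ and in $\eta\ge r$,
\[
\PP_\kappa(\mathcal E(\eta))\lesssim r^{-\epsilon}q\lesssim r^{-(2m+1)\epsilon}\,\Psi_\nu(r)\,(\eta/r)^m.
\]
Let $i_0$ be the least integer with $2^{i_0}\ge r^{-n-1}$, so that $i_0\lesssim\log(1/r)$. Split the expectation in Lemma~\ref{lem:twopoint} according to the dyadic size of $\max\{\sigma(\tau_1,\tau_2),\Delta\}/r$. This yields
\[
P(r)\lesssim\sup_\kappa\sum_{i=0}^{i_0}2^{-im}\,\PP_\kappa(\mathcal E(2^ir))+2^{-i_0m}
\lesssim\log(1/r)\,r^{-(2m+1)\epsilon}\,\Psi_\nu(r)+r^{n+m}.
\]
By \eqref{eq:trivial}, the right-hand side is at most a constant times $r^{-(2m+2)\epsilon}\Psi_\nu(r)$. This proves Proposition~\ref{prop:key}. \qed

\end{document}
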